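\documentclass[a4paper,12pt]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\vecc}{\vec{c}}
\newcommand{\vecX}{\vec{X}}
\newcommand{\vecomega}{\vec{\omega}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{On the embedding dimension of\\ generalized triangle singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Generalized triangle singularities are higher-dimensional analogues
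of the surface singularities attached to hyperbolic triangle groups.
Hashimoto, Lee and Ueda introduced them,
and proved that in any fixed dimension
the hypersurfaces among them are finite in number.
We give a short elementary proof of this theorem,
which works for any prescribed embedding dimension
and bounds the signature explicitly.
\end{abstract}

\section{Introduction}
\label{sc:introduction}

Let $n \ge 3$.
By a \emph{signature} we mean a sequence $\bp = (p_1, \ldots, p_n)$
of positive integers with
\begin{align}
 \nu := 1 - \sum_{i=1}^n \frac{1}{p_i} > 0.
\end{align}
Let $L$ be the abelian group
with generators $\vecX_1, \ldots, \vecX_n, \vecc$
and relations $p_i \vecX_i = \vecc$.
Giving $X_i$ the degree $\vecX_i$ makes
\begin{align}
 T = \bC[X_1, \ldots, X_n] / (X_1^{p_1} + \cdots + X_n^{p_n})
\end{align}
an $L$-graded ring.
The \emph{dualizing element}
$\vecomega = \vecc - \vecX_1 - \cdots - \vecX_n$
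determines a subring
\begin{align}
 R = \bigoplus_{k=0}^\infty R_k, \qquad R_k = T_{k \vecomega},
\end{align}
called the \emph{canonical ring},
and $\Spec R$ is the \emph{generalized triangle singularity}
of signature $\bp$.
Its \emph{embedding dimension} is
\begin{align}
 e = \dim_{\bC} \frakm / \frakm^2, \qquad
 \frakm = \bigoplus_{k=1}^\infty R_k,
\end{align}
and $R$ is a \emph{hypersurface} when $e = \dim R + 1$.
For $N = \lcm(p_1, \ldots, p_n)$ we have $N \vecomega = (\nu N) \vecc$,
so that $X_i^{\nu N p_i} \in R_N$ for every $i$.
Thus $T$ is integral over $R$ and $\dim R = n-1$,
and the hypersurface condition reads $e = n$.

For $n = 3$,
the ring $T$ is the coordinate ring of a weighted projective line
of Geigle and Lenzing \cite{GL},
and $R$ is the ring of automorphic forms of a hyperbolic triangle group.
Dolgachev \cite{Dol} (cf.\ also \cite{Wag}) found that,
up to order, exactly $14$ such signatures give hypersurfaces.
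They correspond to Arnold's exceptional unimodal singularities.
Hashimoto, Lee and Ueda introduced the rings $R$ for $n \ge 4$,
and their main result is the following:

\begin{theorem}[{\cite[Theorem 1.2]{HLU}}]
\label{th:HLU}
Fix $n \ge 4$.
The set of signatures $(p_1, \ldots, p_n)$
whose canonical ring is a hypersurface is finite.
\end{theorem}

Their proof, the only earlier one known to us,
chooses $n$ monomial generators of $R$
and determines their shape
by restricting to coordinate subspaces of dimensions two and three.
It deduces the identity $\nu = 1/N$,
and then shows that this equation has finitely many solutions.

In this paper, we prove Theorem \ref{th:HLU}
by counting degrees in which a generator is unavoidable.
The argument gives a stronger statement:

\begin{theorem}
\label{th:main}
Let $n \ge 3$,
and let $p_1 \le \cdots \le p_n$ be a signature
whose canonical ring has embedding dimension $e$.
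Then
\begin{align}
 p_j < (2n + e)^{2^{j-1}} \qquad \text{for } 1 \le j \le n.
\end{align}
In particular, each pair $(n, e)$ arises from finitely many signatures.
\end{theorem}

Permuting the $p_i$ does not change $R$ up to isomorphism,
so Theorem \ref{th:HLU} follows by taking $e = n$.
The idea is that in degrees $k \le p_n$,
every element of $\frakm^2$ is divisible by $X_n^{p_n}$,
whereas some element of $R_k$ is not, as soon as $k \ge n/\nu$.
Each degree between $n/\nu$ and $p_n$ therefore needs its own generator.
This bounds $\nu p_n$, and a bound on $\nu p_n$ bounds the signature.
The proof, in Section \ref{sc:main}, uses no outside results.

The use of orders of vanishing to detect minimal generators
is familiar for curves.
It underlies O'Dorney's description
of section rings of $\bQ$-divisors on $\mathbb{P}^1$
by best lower approximations \cite{OD},
and the inductive theorems of Voight and Zureick-Brown \cite[Chapter 8]{VZB},
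where, under suitable hypotheses,
a stacky point of order $p$ adds generators in degrees $2, \ldots, p$.
Our Lemma \ref{lm:generator} is an analogue in higher dimensions.
Upper bounds for the degrees of generators,
for $\bQ$-divisors on projective spaces,
are given by Landesman, Ruhm and Zhang \cite{LRZ}.
The expression \eqref{eq:normal} below is the standard normal form
of \cite{GL,HLU},
and the comparison of coefficients which ends the proof of the lemma
also occurs in \cite[Section 2]{HLU}.
The final estimate for unit fractions is a classical argument
(cf.\ Landau \cite{Lan}),
which \cite{HLU} applies to the equation $\nu = 1/N$.

Let $s_1 = 2$ and $s_{i+1} = s_1 \cdots s_i + 1$
be Sylvester's sequence $2, 3, 7, 43, \ldots$.
If one quotes the theorem of Curtiss and Takenouchi on unit fractions,
the same lemma yields a bound which is linear in $e$:

\begin{theorem}
\label{th:linear}
Under the assumptions of Theorem \ref{th:main},
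\begin{align}
 p_n \le e + 1 + (n-2)(s_n - 1).
\end{align}
\end{theorem}

For hypersurfaces,
this gives $p_3 \le 10$ when $n = 3$ and $p_4 \le 89$ when $n = 4$.
The largest values in the tables of \cite{HLU} are $9$ and $49$.

Like the original proof,
ours reduces the classification of hypersurfaces for each $n$
to a finite computation (Remark \ref{rm:algorithm}).
It neither uses nor recovers the identity $\nu = 1/N$,
which \cite{HLU} also needs for its criterion for isolated singularities.

\section{Proof of Theorem \ref{th:main}}
\label{sc:main}

For a positive integer $k$, the relations of $L$ give
\begin{align} \label{eq:normal}
 k \vecomega = m(k) \vecc + \sum_{i=1}^n a_i(k) \vecX_i,
\end{align}
where
\begin{align} \label{eq:m}
 a_i(k) = p_i \ceil{\frac{k}{p_i}} - k \ge 0,
 \qquad
 m(k) = k - \sum_{i=1}^n \ceil{\frac{k}{p_i}} > \nu k - n.
\end{align}

\begin{lemma} \label{lm:generator}
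If $1 \le k \le p_n$ and $m(k) \ge 0$,
then $\frakm / \frakm^2$ is non-zero in degree $k$.
\end{lemma}

\begin{proof}
The homomorphism $L \to \bZ / p_n \bZ$
which sends $\vecX_n$ to $1$ and the other generators to $0$
sends $\vecomega$ to $-1$.
Hence the exponent of $X_n$ in any monomial of degree $j \vecomega$
is congruent to $-j$ modulo $p_n$,
and $R_j \subset X_n^{p_n - j} T$ for $1 \le j \le p_n$.
It follows that
\begin{align} \label{eq:square}
 \frakm^2 \cap R_k
  = \sum_{j=1}^{k-1} R_j R_{k-j}
  \subset X_n^{2 p_n - k} T
  \subset X_n^{p_n} T.
\end{align}
On the other hand, since $m(k) \ge 0$ and $a_n(k) = p_n - k$,
equation \eqref{eq:normal} shows that
\begin{align}
 M X_n^{p_n - k} \in R_k,
 \qquad \text{where }
 M = X_1^{p_1 m(k)} \prod_{i=1}^{n-1} X_i^{a_i(k)}.
\end{align}
Suppose that this element lies in $\frakm^2$.
By \eqref{eq:square} and the definition of $T$,
there is an identity
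\begin{align}
 M X_n^{p_n - k}
  = A X_n^{p_n} + B \left( X_1^{p_1} + \cdots + X_{n-1}^{p_{n-1}} \right)
\end{align}
in the polynomial ring $\bC[X_1, \ldots, X_{n-1}][X_n]$.
Taking the coefficient of $X_n^{p_n - k}$,
we find that $X_1^{p_1} + \cdots + X_{n-1}^{p_{n-1}}$ divides $M$.
This is impossible,
since a divisor of a monomial has only one term and $n - 1 \ge 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:m},
Lemma \ref{lm:generator} applies to every integer $k$
with $n/\nu \le k \le p_n$.
The number of such integers is greater than $p_n - n/\nu$.
Hence $e > p_n - n/\nu$, and so
\begin{align} \label{eq:nu}
 \nu p_n < n + \nu e \le n + e.
\end{align}
For $1 \le j \le n$,
the number $1 - \sum_{i<j} 1/p_i$
is a positive integer multiple of $1/(p_1 \cdots p_{j-1})$,
where the empty product is $1$.
Together with \eqref{eq:nu} and $p_j \le \cdots \le p_n$, this gives
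\begin{align}
 \frac{1}{p_1 \cdots p_{j-1}}
  \le 1 - \sum_{i<j} \frac{1}{p_i}
  = \nu + \sum_{i \ge j} \frac{1}{p_i}
  < \frac{2n + e}{p_j}.
\end{align}
Thus $p_j < (2n+e) \, p_1 \cdots p_{j-1}$,
and $p_j < (2n+e)^{2^{j-1}}$ follows by induction on $j$.
\end{proof}

This also completes the proof of Theorem \ref{th:HLU}.

\begin{remark} \label{rm:algorithm}
The embedding dimension for a given signature can be computed as follows.
The homomorphism $L \to \bQ$
with $\vecc \mapsto 1$ and $\vecX_i \mapsto 1/p_i$
shows that a monomial $\prod_i X_i^{b_i}$ of degree $k \vecomega$
satisfies $\sum_i b_i / p_i = \nu k$.
If $k > n N$, then $b_i > \nu N p_i$ for some $i$.
The monomial is then the product of $X_i^{\nu N p_i} \in R_N$
and an element of $R_{k-N}$, so it lies in $\frakm^2$.
Therefore
\begin{align}
 e = \sum_{k=1}^{nN} \dim_{\bC}
  \Bigl( R_k \Big/ \sum_{j=1}^{k-1} R_j R_{k-j} \Bigr),
\end{align}
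which is a finite computation in linear algebra over $\bQ$.
Carrying it out for the signatures allowed by Theorem \ref{th:main}
lists all those with given $n$ and $e$.
\end{remark}

\section{Proof of Theorem \ref{th:linear}}
\label{sc:linear}

The following result is needed only in this section.

\begin{theorem}[{\cite{Cur,Tak}, cf.\ also \cite{Sou}}]
\label{th:Curtiss}
If $b_1, \ldots, b_r$ are positive integers with $\sum_{i=1}^r 1/b_i < 1$,
then
\begin{align}
 1 - \sum_{i=1}^r \frac{1}{b_i} \ge \frac{1}{s_{r+1} - 1}.
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:linear}]
Let $1 \le k \le p_n$.
We have $\ceil{k/p_n} = 1$,
and $\ceil{k/p_i} \le (k-1)/p_i + 1$ for $i < n$.
Applying Theorem \ref{th:Curtiss} to $p_1, \ldots, p_{n-1}$, we obtain
\begin{align}
 m(k)
  \ge (k-1) \Bigl( 1 - \sum_{i=1}^{n-1} \frac{1}{p_i} \Bigr) - (n-1)
  \ge \frac{k-1}{s_n - 1} - (n-1).
\end{align}
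If $k > 1 + (n-2)(s_n - 1)$,
then the integer $m(k)$ is greater than $-1$,
and Lemma \ref{lm:generator} applies.
Counting these values of $k$ gives
$e \ge p_n - 1 - (n-2)(s_n - 1)$.
\end{proof}

\end{document}
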